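\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\sF}{\mathsf F}
\newcommand{\bd}{\mathbf d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ncint}{\int\!\!\!\!\!\!-\,}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{The twisted local index formula for conformal group actions}
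\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moscovici proposed a residue formula for the Connes--Chern character of a twisted spectral triple and proved it for twists by scaling automorphisms, which model conformal transformations with locally constant conformal factor. We determine exactly when this formula holds for an arbitrary group of conformal transformations of a closed spin manifold. It holds if the dimension is at most $5$, or if the differentials of the conformal factors span a space of dimension at most $3$ at every point. In all other cases it does not define a cocycle. In particular, it holds for the full M\"obius group of $S^n$ if and only if $n\le5$, and it fails for some conformal deformations of ordinary spectral triples.
\end{abstract}

\maketitle

\section*{Introduction}

The local index formula of Connes and Moscovici \cite{CM1} expresses the character of a spectral triple by finitely many residues. Spaces of type III, such as the quotient of a manifold by a group of conformal transformations, are described instead by twisted spectral triples \cite{CM2}, which still have a character in ordinary cyclic cohomology. In \cite{M} Moscovici proposed a residue formula for this character, with the same universal coefficients as in the untwisted case. He proved this \emph{Ansatz} for spectral triples twisted by scaling automorphisms. Geometrically, these correspond to locally constant conformal factors. Among the M\"obius transformations, his theorem reaches the similarities of $\R^n$.

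\medskip

Later work left the general conformal case undecided. Ponge and Wang \cite{PW} computed the character for even-dimensional closed manifolds other than the sphere by passing to an invariant metric, which removes the twist. They point out that the Ansatz is not known for the conformal Dirac spectral triple, nor even for conformal deformations of ordinary spectral triples. Goffeng, Mesland and Rennie \cite{GMR} constructed twisted spectral triples for which the Ansatz vanishes although the index pairing does not. Their twists differ from the conformal one, and they note that the question of Ponge and Wang remains open.

\medskip

We settle the conformal case completely. Let a group $G$ act conformally on a closed spin manifold $(M^n,g)$, with logarithmic conformal factors $w_\phi$, and put
\[
\rk(G,g)=\max_{x\in M}\ \dim\operatorname{span}\{dw_\phi(x):\phi\in G\}.
\]
We prove that \emph{the Ansatz represents the Connes--Chern character if $n\le5$ or $\rk(G,g)\le3$, and is not a cocycle otherwise} (Theorem \ref{main}). No hypothesis on the dimension spectrum and no invariance of the residue is imposed. The theorem extends to invariant open subsets of the sphere, and the similarities of $\R^n$ are then an example of rank $0$. Our results concern these geometric triples; we do not treat the abstract spectral triples of \cite[\S4]{M}.

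\medskip

The residues in the Ansatz turn out to be computable in a finite Grassmann algebra. The idea of such a reduction is Getzler's \cite{G}. Here the twist produces terms that exceed his order count, so we use invariance theory \cite{ABP,DP} instead. In the Grassmann algebra the failure of the cocycle identity can be written in closed form. It vanishes up to degree $3$ in the forms $dw_\phi$, and its term of degree $4$ is first nonzero in dimension $6$. The manipulations leading to this closed form are discrete versions of those for the JLO cocycle \cite{GS}. The comparison with the character uses zeta-renormalized transgression, as in Perrot's work \cite{P}.

\medskip

In \S1 we state the theorem and resum the Ansatz. In \S2 we construct the transverse residue and localize it. The obstruction to the cocycle identity is computed in \S3. In \S4 we identify the cohomology class, complete the proof and give examples.

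\section{Conformal twists and the Ansatz}

\subsection{The transversely conformal spectral triple}
Let $(M,g)$ be a closed connected spin manifold of dimension $n\ge2$, with Dirac operator $D$. We tensor spinors with half-densities, so that the Dirac operator of $e^{-2w}g$ is $e^{w/2}De^{w/2}$, acting on the same Hilbert space. Let $G$ be a group acting on $M$ by orientation-preserving conformal transformations, with a lift of the action to spinors. Define $w_\phi$ by $(\phi^{-1})^*g=e^{-2w_\phi}g$. Then $w_{\phi\psi}=w_\phi+w_\psi\circ\phi^{-1}$, and $G$ acts by unitaries with
\[
U_\phi fU_\phi^{-1}=f\circ\phi^{-1},\qquad U_\phi DU_\phi^{-1}=e^{w_\phi/2}De^{w_\phi/2}.
\]
The algebraic crossed product $\cA=C^\infty(M)\rtimes G$ has the automorphisms
\[
\sigma^z(fU_\phi)=e^{-zw_\phi}fU_\phi,\qquad z\in\C .
\]
With $\sigma=\sigma^1$, the operators $Da-\sigma(a)D$ are bounded. This is the twisted spectral triple of \cite{CM2} and \cite[\S3.1]{M}.

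Let $\gamma$ be the grading if $n$ is even, and $\gamma=1$ if $n$ is odd. If $D$ has a kernel, we add a second copy of the kernel, with opposite grading and zero action of $\cA$, and let $D$ exchange the two copies. This changes no symbol, so we treat $D$ as invertible. We use normalized cochains on $\cA$ with a unit adjoined, for which
\[
B\varphi(a_0,\dots,a_q)=\sum_{i=0}^q(-1)^{qi}\varphi(1,a_i,\dots,a_q,a_0,\dots,a_{i-1}).
\]

Put $F=D|D|^{-1}$ and $\bd a=[F,a]$, an operator of order $-1$. The Connes--Chern character $\Ch\in HP^*(\cA)$ is the class of the cyclic cocycle
\begin{equation}\label{char}
\mu_r\Tr(\gamma\,a_0\,\bd a_1\cdots\bd a_r),\qquad \mu_r=\frac{\Gamma(\frac r2+1)}{r!},
\end{equation}
where $r>n$ and $r\equiv n$; see \cite{C,CM2}. All congruences are modulo $2$. For odd $n$ we omit the customary factor $\sqrt{2i}$, both here and in the Ansatz.

\subsection{The Ansatz and the main theorem}
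For $P$ in the crossed product by $G$ of the algebra of classical pseudodifferential operators of integer order, put
\[
\ncint P=\operatorname{Res}_{z=0}\Tr(P|D|^{-2z}).
\]
Let $\Pf(P)$ be the constant term of $\Tr(\gamma P|D|^{-z})$ at $z=0$. Both exist by Proposition \ref{mero}. Following \cite[\S2.2]{M}, set
\[
[D,a]^{(k)}_\sigma=\sum_{j=0}^k(-1)^j\binom kj D^{2(k-j)}\bigl(D\sigma^{2j}(a)-\sigma^{2j+1}(a)D\bigr)D^{2j}.
\]
The Ansatz is the cochain $\tau=(\tau^q)_{q\equiv n}$ with $\tau^0(a)=\Pf(a)$ and, for $q\ge1$,
\begin{equation}\label{ansatz}
\tau^q(a_0,\dots,a_q)=\sum_{k\in\N^q}c_{q,k}\ncint\gamma\,a_0\prod_{i=1}^q[D,\sigma^{-\ell_i}(a_i)]^{(k_i)}_\sigma\cdot|D|^{-\ell_q}.
\end{equation}
Here products are ordered from left to right, $\ell_i=2(k_1+\dots+k_i)+i$, and
\[
c_{q,k}=\frac{(-1)^{|k|}\,\Gamma(|k|+\frac q2)}{k_1!\cdots k_q!\,(k_1+1)(k_1+k_2+2)\cdots(k_1+\dots+k_q+q)} .
\]
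We shall see that only finitely many terms are nonzero.

\begin{thm}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item $(b+B)\tau=0$;
\item $\tau$ is a $(b,B)$-cocycle whose periodic class is $\Ch$;
\item $n\le5$ or $\rk(G,g)\le3$.
\end{enumerate}
\end{thm}

\subsection{Resummation}\label{resum}
For $\epsilon\in\{0,1\}$ put
\[
\rho^\epsilon_z(a)=F^\epsilon|D|^z\sigma^{-z}(a)|D|^{-z}F^\epsilon .
\]
For any metric $g'$, with Dirac operator $D'$, each term in the symbol of $|D'|^z$ is $|\xi|_{g'}^z$ times a polynomial in $z$ \cite{S}. Hence, modulo operators of any prescribed order, $\rho_z^\epsilon(a)$ is a polynomial in $z$. The same holds for $|D'|^ze^{-zw}|D|^{-z}$ when $D'=e^{w/2}De^{w/2}$.

For an integer $m$, the operator $\rho_m(a)=D^m\sigma^{-m}(a)D^{-m}$ equals $\rho_m^\epsilon(a)$ with $\epsilon\equiv m$. The function
\[
\Phi(m_1,\dots,m_q)=\ncint\gamma\,a_0\,\rho_{m_1}(a_1)\cdots\rho_{m_q}(a_q)F^n
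\]
is therefore polynomial on each class of $\Z^q$ modulo $2$. Let $T_i$ be the shift $m_i\mapsto m_i+1$, and put $\lambda_{i-1}=T_i\cdots T_q$ and $\lambda_q=1$.

For $N\in\N$, let $E_{q,N}$ denote the average over the points $(\kappa_0,\dots,\kappa_q)\in\N^{q+1}$ with sum $N$. On polynomials it is given by
\begin{equation}\label{E}
E_{q,N}\prod_{i=0}^q\binom{\kappa_i}{\alpha_i}=\frac{N(N-1)\cdots(N-|\alpha|+1)}{(q+1)(q+2)\cdots(q+|\alpha|)} .
\end{equation}
We use this formula to define $E_{q,N}$ for all $N\in\C$. Identities between such averages that are polynomial in $N$ remain valid. In particular, $E_{q,N}$ is symmetric in the $\kappa_i$ and annihilates the multiples of $\sum\kappa_i-N$.

\begin{lem}\label{average}
The sum \eqref{ansatz} is finite, and
\[
\tau^q(a_0,\dots,a_q)=\frac{\Gamma(\frac q2)}{q!}\,E_{q,-q/2}\Bigl[\Bigl(\prod_{i=0}^{q-1}\lambda_i^{2\kappa_i}\prod_{i=1}^q(\lambda_{i-1}-\lambda_i)\,\Phi\Bigr)(0)\Bigr].
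\]
\end{lem}

\begin{proof}
With $\ell_0=0$, the $i$-th factor in \eqref{ansatz} equals
\[
D^{-\ell_{i-1}}\bigl(T_i^{\ell_{i-1}}(T_i-1)(T_i^2-1)^{k_i}\rho_{m_i}(a_i)\bigr)\big|_{m_i=0}\,D^{\ell_i}.
\]
So the term of index $k$ is $c_{q,k}$ times the value at $0$ of
$\prod_i(\lambda_{i-1}-\lambda_i)(\lambda_{i-1}^2-\lambda_i^2)^{k_i}\,\Phi$.
Each $T_i^2-1$ is nilpotent on the translates of $\Phi$, so the sum is finite. Moreover, with $t_0=0$,
\begin{align*}
\sum_kc_{q,k}\prod_i(\lambda_{i-1}^2-\lambda_i^2)^{k_i}
&=\Gamma(\tfrac q2)\int_{0\le t_1\le\dots\le t_q\le1}\Bigl(1+\sum_{i<q}(t_{i+1}-t_i)(\lambda_i^2-1)\Bigr)^{-q/2}dt\\
&=\sum_{\alpha\in\N^q}\frac{(-1)^{|\alpha|}\Gamma(\frac q2+|\alpha|)}{(q+|\alpha|)!}\prod_{i<q}(\lambda_i^2-1)^{\alpha_i}.
\end{align*}
Now compare with \eqref{E}, using $\lambda^{2\kappa}=\sum_\alpha\binom\kappa\alpha(\lambda^2-1)^\alpha$.
\end{proof}

\section{Localization of the transverse residue}

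Call $\phi$ \emph{elliptic} if it preserves a metric $g_o$ conformal to $g$. If $M$ is not conformally equivalent to the round sphere, then $G$ preserves such a metric, by the Ferrand--Obata theorem \cite{F} (or by uniformization if $n=2$). We then fix a $G$-invariant $g_o$. On the sphere we take $g_o$ round, and invariant under $\phi$ if $\phi$ is elliptic. The remaining M\"obius transformations are hyperbolic or parabolic.

Let $D_o$ be the Dirac operator of $g_o$ and $F_o$ its sign. A \emph{word} is an operator
\[
W=h_0A_1h_1\cdots A_Kh_K,\qquad h_j\in C^\infty(M),\quad A_j\in\{D_o,\,D_o^{-1},\,F_o\},
\]
with $\sum\ord A_j=0$ and $K\equiv n$.

\subsection{Meromorphic continuation}
Versions of part (a) below appear in \cite{D} for isometries and in \cite[\S3.2]{M} for M\"obius transformations. We give a proof because we need the expansions it produces.

\begin{prop}\label{mero}
\emph{(a)} Let $P(z)$ be a holomorphic family of classical pseudodifferential operators of order $m-z$, with $m\in\Z$. Then $\Tr(P(z)U_\phi)$ extends meromorphically to $\C$, with at most simple poles, and its residue at $0$ depends only on $P(0)$. Consequently the residue functional is a trace.

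\emph{(b)} If $\phi$ is not elliptic, then $\displaystyle\ncint\gamma WU_\phi=0$ for every word $W$.
\end{prop}

\begin{proof}
Away from the fixed points the trace only involves the smooth part of the kernel, so we work in a chart around a fixed point. Let $a_j(z,x,\xi)$ be the term of degree $m-z-j$ in the symbol. Choose $\varphi\in C_c^\infty(0,\infty)$ with $\int\varphi(r)\,dr/r=1$. Let $\hat a_j(z,x,v)$ be the inverse Fourier transform of $\varphi(|\xi|)a_j$, a Schwartz function of $v$. On any right half-plane the trace is, up to a holomorphic function, a finite sum of terms
\[
\int_1^\infty r^{n+m-j-z}I_j(z,r)\frac{dr}r,\qquad I_j(z,r)=\int\tr\bigl(\tilde\phi(x)\,\hat a_j(z,x,r(x-\phi x))\bigr)dx .
\]
Here $\tilde\phi$ combines the lift of $\phi$, a Jacobian and a cutoff. It suffices to expand $I_j$ in powers of $r$ as $r\to\infty$, locally uniformly in $z$. The residue at $0$ is then the sum over $j$ of the coefficients of $r^{j-n-m}$ in $I_j(0,r)$.

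If $\phi$ is elliptic, then in Fermi coordinates along the fixed set $\phi(x',x'')=(x',Rx'')$, with $1-R$ invertible. Replacing $x''$ by $x''/r$ and applying Taylor's formula gives the expansion.

If $\phi$ is hyperbolic, we may take $v=x-\phi x$ as a coordinate. All moments of $\hat a_j$ in its last variable vanish, so $I_j=O(r^{-\infty})$.

If $\phi$ is parabolic, it is conjugate to $X\mapsto RX+t$, with $R\in SO(n)$ and $Rt=t\ne0$. Write $x=(x',x'')$ with $x'\in\ker(1-R)=\R^k$, so that $k\equiv n$. After inversion the fixed point is $0$, and
\[
\phi x=\frac{Rx+|x|^2t}{1+2\langle t,x\rangle+|t|^2|x|^2}.
\]
Give $x'$ weight $1$ and $x''$ weight $2$. The leading part of $x-\phi x$ is
\[
v_0(x)=(1-R)x''+2\langle t,x'\rangle x'-|x'|^2t,
\]
and $|v_0(x)|\ge c(|x'|^2+|x''|)$. Replacing $x$ by $(r^{-1/2}x',r^{-1}x'')$ gives
\[
I_j\sim\sum_{i\ge0}I_{j,i}\,r^{-n+(k-i)/2},
\]
where $i$ is the weight of the Taylor term. For odd $i$ the integrand is odd in $x'$, so $I_{j,i}=0$.

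This proves the continuation. The trace property follows by applying it to both sides of $\Tr(PQ|D|^{-z})=\Tr(Q|D|^{-z}P)$.

For (b), only parabolic $\phi$ remain. The residue is $\sum_jI_{j,k-2j}$, so we may assume that $k$ and $n$ are even. In the flat chart, the term $a_j$ of the symbol of $W$ is an $O(n)$-equivariant polynomial in the jets of the $h_i$ and of the conformal factor of $g_o$. It has $j$ derivatives in each monomial and parity $(-1)^j$ in $\xi$.

The term $a_0$ is a function of $x$ alone. Put $\varphi_0(\xi)=\int_0^1\varphi(|\xi|/r)\,dr/r$, which lies in $C_c^\infty(\R^n)$. Then $r^nI_0$ is $r\partial_r$ of the analogous expression formed with $\varphi_0$. The latter has an expansion in powers of $r$, so $r^nI_0$ has no constant term.

For $j\ge1$, the coefficient $I_{j,k-2j}$ is a polynomial in the jets at $0$, with at most $j+(k-2j)=k-j$ derivatives in each monomial. The $k-1$ coordinate reflections of $\R^k\cap t^\perp$ commute with $\phi$ and reverse the sign of the supertrace. So each monomial contains at least $k-1$ derivatives. This forces $j=1$, and the whole Taylor expansion falls on the functions. In particular $\tilde\phi$ is frozen at $0$, where it lies in the Clifford algebra of $(\R^k)^\perp$. Since $a_1$ has Clifford degree at most $2$, the supertrace vanishes if $k>2$.

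If $k=2$, the coefficient is $\int\tr(\gamma\tilde\phi(0)\hat a_1(0,v_0(x)))\,dx$, with the base point frozen at $0$. Here $\hat a_1$ is odd in $v$, and $v_0$ changes sign under $(x',x'')\mapsto(ix',-x'')$, where $\R^2=\C$. The integral therefore vanishes.
\end{proof}

\subsection{A Grassmann model}
We regard one-forms as odd generators of a Grassmann algebra. We adjoin an element $\sF$ that anticommutes with them and satisfies $\sF^2=1$. For a word with nowhere vanishing $h_j$, put $y_j=d\log(h_j\cdots h_K)$ and
\[
X_W=\sum_j(\ord A_j)\,y_j,\qquad \Pi_W=(1+y_1)\sF\cdots(1+y_K)\sF\cdot\sF^n .
\]
The subscript $l$ will denote the part of degree $l$.

For elliptic $\phi$, let $\Omega_\phi$ be the Atiyah--Segal--Singer form of $g_o$ on the fixed set $M^\phi$, twisted by the orientation bundle. It is closed and natural under isometries, and $\Omega_1$ is the $\hat A$-form. On the round sphere it is locally constant and does not depend on the choice of $g_o$. In even dimension, the local equivariant index theorem \cite[Ch.~6]{BGV} states that
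\begin{equation}\label{leit}
\Tr(\gamma hU_\phi e^{-tD_o^2})=\int_{M^\phi}h\,\Omega_\phi+O(t).
\end{equation}
The left side has an asymptotic expansion in integer powers of $t$, which may be differentiated.

\begin{prop}\label{words}
There are nonzero constants $C_l$ such that, for elliptic $\phi$,
\[
\ncint\gamma WU_\phi=\sum_{l\ge1,\ l\equiv n}C_l\int_{M^\phi}h_0\cdots h_K\,(X_W\Pi_W)_l\wedge\Omega_\phi .
\]
\end{prop}

\begin{proof}
\emph{Step 1: flat space.} Consider the residue density on $\R^l$, with $\phi=1$ and constant $y_j$. The symbol of $W$ is $h_0\cdots h_K\prod A_j(\xi-iy_j)$. The density is a constant times the integral over $|\xi|=1$ of the trace against $\gamma$ of its part of degree $l$ in the $y_j$. We absorb the factor $(-i)^l$ in $C_l$.

Let $c$ denote Clifford multiplication, with $c(\xi)^2=|\xi|^2$. For $|\xi|=1$ put $\sF=c(\xi)$, $y'=\langle y,\xi\rangle$ and $\hat y=c(y-y'\xi)\sF$. Then $c(\xi+y)=(1+y'+\hat y)\sF$, and $\sF$ anticommutes with $\hat y$. The trace only sees the top Clifford degree. So a monomial of degree $l$ contributes only if it has $l-1$ factors $\hat y$ and one factor $y'$. Its contribution is then a fixed nonzero multiple of
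\[
\int_{|\xi|=1}\det(y_1,\dots,y_{l-1},\xi)\langle y_l,\xi\rangle\,d\xi=\frac{|S^{l-1}|}{l}\det(y_1,\dots,y_l).
\]
We may therefore treat the $\hat y$ as anticommuting, discard $|y|^2$ and $y'\hat y$, and keep only the first order in the $y'$. Then $A_j$ becomes $(1+(\ord A_j)y_j')(1+\hat y_j)\sF$, and the density is $C_l\,h_0\cdots h_K(X_W\Pi_W)_l$.

\emph{Step 2: invariance theory.} We follow the argument of \cite{ABP,DP}. Let $Z$ be a component of $M^\phi$, of dimension $k\equiv n$. The expansion in the proof of Proposition \ref{mero} gives the contribution of $Z$ as the integral of a natural density. In normal coordinates at $x\in Z$, this density is a universal polynomial in the jets of $g_o$ and of the $h_j$. Its coefficients depend on the lift of $\phi$ at $x$, and $h_0$ is differentiated only in normal directions.

Since $W$ is invariant under constant rescaling of $g_o$, each monomial contains $k$ derivatives. The polynomial is invariant under $SO(T_xZ)$ and changes sign under reflections of $T_xZ$. By Weyl's theorem on invariants, $k$ tangential indices are alternated. A derivative of some $h_j$ carries at most one of these indices. A derivative of the metric has order at least $2$ and carries at most two of them. Hence only the $dh_j|_Z$ with $j\geq1$ and the curvature forms of $Z$ and of its normal bundle occur. The density is
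\[
h_0\cdots h_K\sum_{I}\Bigl(\bigwedge_{j\in I}y_j\Bigr)\wedge\Omega_I,
\]
where $\Omega_I$ is a universal characteristic form of degree $k-|I|$ of $TZ$ and of the normal eigenbundles. Such a form is determined by its values on manifolds of dimension $k-|I|$.

\emph{Step 3: products.} It thus suffices to test the terms with $|I|=l$ on $M'\times\R^l$, where $M'$ is closed and of even dimension. We take $\phi=\phi'\times1$ and constant covectors $y_j$ on $\R^l$, and multiply $h_0$ by a function $h$ on $M'$. Take the symbol in the $\R^l$ directions only. The symbol of $D_o$ is $D'\otimes1+\gamma'\otimes c(\xi)$.

The part of degree $l$ in the $y_j$ of the symbol of $W$ is homogeneous of degree $-l$ in $(D',\xi)$. It is a sum of terms $D'^{\,i}(D'^2+|\xi|^2)^{-s}$ with coefficients polynomial in $\xi$. Terms with odd $i$ reverse the grading of $M'$ and have trace zero. For even $i$, \eqref{leit} and the Mellin transform give, as $|\xi|\to\infty$,
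\[
\Tr\bigl(\gamma'hD'^{\,i}(D'^2+|\xi|^2)^{-s}U_{\phi'}\bigr)=\delta_{i0}|\xi|^{-2s}\int h\,\Omega_{\phi'}+O(|\xi|^{i-2s-2}).
\]
This remains true with $s$ replaced by $s+z$. Only the first term produces a pole at $z=0$ after integration in $\xi$. So the residue is $\int h\,\Omega_{\phi'}$ times the flat density of Step 1. For $l=0$ there is no $\xi$-integration, and \eqref{leit} shows that there is no pole.
\end{proof}

\subsection{The Ansatz in the model}
Let $a_i=f_iU_{\phi_i}$ for $0\le i\le q$. Put $\psi_{-1}=1$, $\psi_i=\phi_0\cdots\phi_i$, $\phi=\psi_q$ and $\tilde f_i=f_i\circ\psi_{i-1}^{-1}$. Write $g=e^{-2w}g_o$ and $w_i=w+w_{\psi_i}$, so that
\[
D_i:=U_{\psi_i}DU_{\psi_i}^{-1}=e^{w_i/2}D_oe^{w_i/2}.
\]
Introduce the one-forms
\[
p_i=d\log\tilde f_i,\qquad x_i=p_{i+1}+\dots+p_q,\qquad s_i=dw_i,\qquad u_i=s_i-s_{i-1}.
\]
An element $\omega$ of the Grassmann algebra on the symbols $p_1,u_1,\dots,p_q,u_q$ defines a cochain
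\begin{equation}\label{bracket}
\langle\omega\rangle(a_0,\dots,a_q)=\sum_{l\ge1,\ l\equiv n}C_l\int_{M^\phi}\tilde f_0\cdots\tilde f_q\ \omega_l\wedge\Omega_\phi ,
\end{equation}
taken to be zero if $\phi$ is not elliptic. Each $p_i$ occurs at most once in a monomial, so this is multilinear and makes sense for all $f_i$.

Put $J_i=(1+x_i)\sF$ and $H_i(\kappa)=1+\kappa s_i(1-x_i)$. Then $J_i^2=1$, $H_i(\kappa)H_i(\kappa')=H_i(\kappa+\kappa')$, and
\begin{equation}\label{JH}
J_iH_i(\kappa)=H_i(-\kappa)J_i=(1+x_i-\kappa s_i)\sF .
\end{equation}
Let $\partial$ be the odd derivation with $\partial s_i=1$ and $\partial p_i=0$, the $s_i$ and $p_i$ being treated as independent generators. Its kernel is generated by the $p_i$ and $u_i$.

\begin{prop}\label{model}
We have
\[
\ncint\gamma\,a_0\,\rho_{z_1}^{\epsilon_1}(a_1)\cdots\rho_{z_q}^{\epsilon_q}(a_q)F^n=\langle X\Pi\rangle(a_0,\dots,a_q),
\]
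where
\[
X=\sum_{i=1}^q\bigl(z_ip_i+\hf z_i^2u_i\bigr),\qquad
\Pi=\prod_{i=1}^qJ_{i-1}^{\epsilon_i}H_{i-1}(\tfrac{z_i}2)H_i(-\tfrac{z_i}2)J_i^{\epsilon_i}.
\]
Moreover $X\Pi=-2\,\partial\Pi$.
\end{prop}

\begin{proof}
Both sides are polynomial in the $z_i$, so we may take positive integers $z_i=m_i\equiv\epsilon_i$. Moving the unitaries to the right turns the operator into
\[
\tilde f_0\prod_{i=1}^q\bigl(Y_{i-1,m_i}\,\tilde f_i\,Y_{i,m_i}^{-1}\bigr)\cdot F_q^n\,U_\phi ,
\]
where $F_q$ is the sign of $D_q$ and
\[
Y_{i,m}=D_i^me^{-mw_i}=\prod_{j=1}^me^{(j-\frac12)w_i}D_o\,e^{-(j-\frac12)w_i}.
\]
For even $n$ this is a word times $U_\phi$. The $j$-th factor of $Y_{i,m}$ has $y=x_i-(j-\frac12)s_i$. By \eqref{JH}, $Y_{i,m}$ contributes $J_i^mH_i(\frac m2)$ to $\Pi_W$ and $mx_i-\frac12m^2s_i$ to $X_W$. Its inverse contributes the inverse and the opposite, respectively.

For odd $n$, write $F_q=(|D_q|e^{-w_q}|D_o|^{-1})\,F_oD_o\,Y_{q,1}^{-1}$. By \S\ref{resum}, the first factor is obtained, modulo arbitrarily low order, by polynomial interpolation at $m=1$ from the operators $Y_{q,m}D_o^{-m}$ with $m$ even. Since $x_q=0$, the operator $F_q$ contributes $H_q(\frac12)H_q(-\frac12)J_q=\sF$ to $\Pi_W$ and $0$ to $X_W$. In both parities, Propositions \ref{mero}(b) and \ref{words} now give the formula.

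For the last assertion, replace every $s_i$ by $s_i+c$, where $c$ is a new odd generator. This multiplies $H_i(\kappa)$ on the right by $1+\kappa c(1-x_i+\kappa s_i)$. Hence it multiplies $H_{i-1}(\kappa)H_i(\kappa)^{-1}$ by the central element $1-\kappa c(p_i+\kappa u_i)$. Thus $\Pi$ becomes $\Pi-\frac12cX\Pi$.
\end{proof}

Put $\varsigma_q=(-1)^{q(q-1)/2}$ and
\[
\nu_i=2\kappa_i+1,\qquad \zeta_i=\nu_0+\dots+\nu_{i-1},\qquad V_t=\prod_{i=1}^q\bigl(p_i+(\zeta_i+t)u_i\bigr).
\]
We also write $\cH=H_0(\kappa_0)\cdots H_q(\kappa_q)=e^{\beta+Q}$, where
\[
\beta=\sum_i\kappa_is_i,\qquad Q=-\sum_i\kappa_is_ix_i+\sum_{i<j}\kappa_i\kappa_js_is_j .
\]

Let $\mathsf w$ be the linear map that sends a monomial $\lambda_0^{k_0}\cdots\lambda_q^{k_q}$ to the ordered product of the factors $(1+x_i-(j-\frac12)s_i)\sF$, for $j=1,\dots,\sum k_i$. The first $k_0$ factors have $i=0$, the next $k_1$ have $i=1$, and so on. By \eqref{JH}, two consecutive factors with the same $i$ give $H_i(1)$. A factor $\lambda_{i-1}-\lambda_i$ in position $j$ gives $(p_i+(j-\frac12)u_i)\sF$, which commutes with the Grassmann algebra. Therefore
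\begin{equation}\label{w}
\mathsf w\Bigl(\prod_{i=0}^q\lambda_i^{2\kappa_i}\prod_{i=1}^q(\lambda_{i-1}-\lambda_i)\Bigr)=\varsigma_q\,\cH\,V_{-1/2}\,\sF^q .
\end{equation}

\begin{cor}\label{omega}
For $q\ge1$ we have $\tau^q=\langle\omega^q\rangle$, where
\begin{equation}\label{om}
\omega^q=-2\varsigma_q\frac{\Gamma(\frac q2)}{q!}\,E_{q,-q/2}\bigl[\partial(\beta e^Q)\,V_{-1/2}\bigr].
\end{equation}
In particular, $\omega^l_l=2\varsigma_l\,\mu_l\,E_{l,-l/2}[V_{-1/2}]$.
\end{cor}

\begin{proof}
Apply Proposition \ref{model} to the expression in Lemma \ref{average}, with $\kappa_0,\dots,\kappa_{q-1}\in\N$. The resulting combination of the elements $\Pi$ is \eqref{w} with $\kappa_q=0$, multiplied on the right by $(J_q^mH_q(\frac m2))^{-1}$, where $m=q+2\sum_{i<q}\kappa_i$. This last factor is $H_q(\kappa_q)\sF^q$ with $\kappa_q=-m/2$. So the combination is $\varsigma_q\cH V_{-1/2}$, with $\sum\kappa_i=-q/2$. Only degrees $l\equiv q$ enter \eqref{bracket}, so we may replace $\cH$ by its odd part $\beta e^Q$. The last assertion follows from $\partial\beta=-q/2$.
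\end{proof}

\section{The cocycle identity}

\subsection{A complex of exterior forms}
Let $\cC^q_l$ be the space of elements of degree $l\geq1$ in the Grassmann algebra on $e_1,\dots,e_q$, where $e_i=(p_i,u_i)$, that vanish whenever some $e_i$ is set to zero. It is graded by the degree $j$ in the $u_i$, which we call the \emph{$u$-degree}. Its part of $u$-degree $j$ vanishes unless $\max(j,l-j)\le q\le l$.

With $e_0=-(e_1+\dots+e_q)$, define
\begin{align*}
b\omega(e_1,\dots,e_q)&=\omega(e_2,\dots,e_q)+\sum_{i=1}^{q-1}(-1)^i\omega(\dots,e_i+e_{i+1},\dots)\\
&\qquad+(-1)^q\omega(e_1,\dots,e_{q-1}),\\
B\omega(e_1,\dots,e_q)&=\sum_{i=0}^q(-1)^{qi}\omega(e_i,\dots,e_q,e_0,\dots,e_{i-1}).
\end{align*}
These operators form a mixed complex and preserve the $u$-degree. They commute with the even derivation $L$ given by $Lp_i=u_i$ and $Lu_i=0$. Note that $V_t=e^{tL}V_0$. Put $\dot\sigma=\frac d{dz}\sigma^z|_{z=0}$.

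\begin{lem}\label{small}
\emph{(a)} The map $\omega\mapsto\langle\omega\rangle$ commutes with $b$ and $B$. If $\omega$ is a $(b,B)$-cocycle, then $\langle L\omega\rangle$ is a coboundary.

\emph{(b)} The $b$-cohomology of $\cC^\bullet_l$ is concentrated in degree $l$, where it is spanned by the cyclic cocycles $L^j(p_1\cdots p_l)$, $0\le j\le l$.
\end{lem}

\begin{proof}
(a) Multiplying $a_i$ and $a_{i+1}$ adds $e_i$ and $e_{i+1}$. A cyclic permutation of the $a_i$ conjugates $\phi$ and transports the integral \eqref{bracket} to the conjugate fixed set. The function $w_\phi=w\circ\phi^{-1}-w$ vanishes on $M^\phi$, so $\sum_{i=0}^qu_i=0$ there. The relation $\sum_{i=0}^qp_i=0$ holds under the integral by Stokes' theorem, since $\Omega_\phi$ is closed. This proves the first assertion.

Replacing each $a_i$ by $\sigma^{-z}(a_i)$ replaces $p_i$ by $p_i+zu_i$ and does not change $\prod\tilde f_i$ on $M^\phi$. So $\langle L\omega\rangle$ is the Lie derivative of $\langle\omega\rangle$ along $-\dot\sigma$. Derivations act trivially on periodic cyclic cohomology \cite[\S4.1]{L}.

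(b) The normalized complex of the cosimplicial space $q\mapsto\operatorname{span}(p_1,u_1,\dots,p_q,u_q)$ is $\C^2$ in degree $1$. By the Eilenberg--Zilber theorem, its $l$-th tensor power has cohomology $(\C^2)^{\otimes l}$ in degree $l$. By the sign rule, its $l$-th exterior power has cohomology $\operatorname{Sym}^l\C^2$ in degree $l$, which has dimension one in each $u$-degree. Antisymmetrization in the $e_i$ kills coboundaries and multiplies $L^j(p_1\cdots p_l)$ by $l!$, so these cocycles span. Finally $B(p_1\cdots p_l)=0$, because $p_0\cdots p_{l-1}=0$ when $\sum p_i=0$.
\end{proof}

\subsection{The obstruction}
Put $\omega^0=0$ and
\[
\Theta^q_l=b\omega_l^{q-1}+B\omega_l^{q+1}\in\cC^q_l,\qquad q\equiv l+1 .
\]
For the rest of this section, fix $l$ and write $E=E_{l-1,-l/2}$. Under $E$ we have $\sum_{i=0}^{l-1}\nu_i=0$, so the indices of the $\zeta_i$ may be read modulo $l$. Set
\[
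S=\sum_{c=1}^{l-1}\zeta_cu_c,\qquad S'=\sum_{c=1}^{l-1}\bigl(\zeta_c^2+c(l-c)\bigr)u_c .
\]
The sum of the factors of $V_t$ annihilates $V_t$, so
\begin{equation}\label{SV}
SV_t=(p_0+tu_0)V_t .
\end{equation}

\begin{prop}\label{obstruction}
For $l\ge3$,
\[
\Theta^{l-1}_l=\varsigma_l\mu_l\,E\Bigl[\frac{2}{\cosh(L/2)}\sum_{i=0}^{l-1}SV_{-\zeta_i}-l\,S(V_{1/2}+V_{-1/2})-S'(V_{1/2}-V_{-1/2})\Bigr].
\]
\end{prop}

\begin{proof}
We first compute $B\omega^l_l$. In its $i$-th term, the arguments $e_0,\dots,e_{l-1}$ lie on a circle that is cut just before $e_i$. Let $\kappa_j$ be the variable between $e_j$ and $e_{j+1}$. The first and last variables of $E_{l,N}$ then add up to $\kappa_{i-1}$. If $k$ denotes the first variable, counting lattice points gives
\[
E_{l,N}=\frac l{N+l}\,E_{l-1,N}\sum_{k=0}^{\kappa_{i-1}} .
\]
At $N=-l/2$ the $i$-th term, including its sign, is therefore $2\varsigma_l\mu_l$ times
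\[
2E\sum_{k=0}^{\kappa_{i-1}}e^{(2k+\frac12-\zeta_i)L}(p_0V_0)
=E\Bigl[\frac{e^{(\frac12-\zeta_{i-1})L}-e^{(-\frac12-\zeta_i)L}}{\sinh L}(p_0V_0)\Bigr].
\]
The quotient is a power series in the nilpotent operator $L$. Summing over $i$ and using \eqref{SV} gives the first term of the formula.

We now compute $b\omega_l^{l-2}$. Put $q=l-1$. A common translation of the $x_i$ does not change $\beta e^Q$. Hence the faces in $b\omega^{q-1}$ are obtained from \eqref{om} by omitting one of the pairs $(x_i,s_i)$, $0\le i\le q$. Let $h_N$ be the complete symmetric polynomial of degree $N$, and put
\[
P_q^N=h_N(\lambda_0^2,\dots,\lambda_q^2)\prod_{i=1}^q(\lambda_{i-1}-\lambda_i).
\]
The difference between $h_{N+1}$ with $\lambda_{i-1}^2$ omitted and $h_{N+1}$ with $\lambda_i^2$ omitted is $(\lambda_i^2-\lambda_{i-1}^2)h_N$. Consequently
\begin{align*}
\sum_{i=0}^q(-1)^iP_{q-1}^{N+1}(\dots,\widehat{\lambda_i},\dots)
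&=-P_q^N\sum_{i=1}^q(-1)^{i-1}(\lambda_{i-1}+\lambda_i)\\
&=-\bigl(\lambda_0-(-1)^q\lambda_q\bigr)P_q^N .
\end{align*}
Apply $\mathsf w$ and divide by $\binom{N+q}{q-1}$. By \eqref{w}, this gives an identity between the averages $E_{q-1,N+1}$ and $\frac{N+1}qE_{q,N}$ that is polynomial in $N$. We evaluate it at $N=-l/2$.

The extra factor $\lambda_0$ inserts $(1+y_+)\sF$ at the beginning of the product, where $y_+=x_0-\frac12s_0$. It also turns $V_{-1/2}$ into $V_{1/2}$. The extra factor $\lambda_q$ inserts $(1+y_-)\sF$ at the end, where $y_-=x_q+\frac12s_q$. We have $(-1)^q\varsigma_q=\varsigma_l$ and
\[
\frac{\Gamma(\frac l2-1)}{(l-2)!}\cdot\frac{\frac l2-1}{l-1}=2\mu_l .
\]
Thus $b\omega_l^{l-2}$ is the part of degree $l$ of
\[
-4\varsigma_l\mu_l\,\partial E\bigl[(1+y_+)e^{-\beta+Q}V_{1/2}-e^{\beta+Q}(1+y_-)V_{-1/2}\bigr].
\]
The parts of degree $2$ of the two prefactors are $Q+\beta y_\pm$. With $\kappa_{<c}=\sum_{i<c}\kappa_i$ and $\kappa_{\ge c}=\sum_{i\ge c}\kappa_i$,
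\begin{align*}
\partial(Q+\beta y_+)&=\sum_c\kappa_{\ge c}\bigl(p_c+\hf u_c+\kappa_{<c}u_c\bigr),\\
\partial(Q+\beta y_-)&=\sum_c\kappa_{<c}\bigl(-p_c+\hf u_c+\kappa_{\ge c}u_c\bigr).
\end{align*}
In front of $V_{\pm1/2}$ we may replace $p_c$ by $-(\zeta_c\pm\frac12)u_c$. Since $2\kappa_{<c}=\zeta_c-c$ and $2\kappa_{\ge c}=-(\zeta_c+l-c)$, the two sums become
\[
\tfrac14\sum_c(\zeta_c\pm c)\bigl(\zeta_c\pm(l-c)\bigr)u_c=\tfrac14(S'\pm lS).
\]
This gives the other two terms.
\end{proof}

\begin{lem}\label{moments}
The functional $E$ is invariant under $(\nu_i)\mapsto(-\nu_i)$. For distinct indices,
\[
E[\nu_i\nu_j]=\frac1{l+1},\qquad E[\nu_i^2\nu_j\nu_k]=\frac{3-l}{(l+1)(l+3)} .
\]
For $a\le c$, we have $E[\zeta_a\zeta_c]=-a(l-c)/(l+1)$.
\end{lem}

\begin{proof}
By \eqref{E}, $E$ is computed by replacing each $\binom{\kappa_i}\alpha$ by $(-y)^\alpha$ and averaging $y$ over the beta distribution with parameters $(\frac l2,\frac l2)$. This substitution sends $\binom{-1-\kappa_i}\alpha=(-1)^\alpha\binom{\kappa_i+\alpha}\alpha$ to $(y-1)^\alpha$. The symmetry $y\mapsto1-y$ gives the invariance.

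The substitution sends $\nu_i$ to $1-2y$ and $\nu_i^2$ to $2(1-2y)^2-1$. The second and fourth moments of $1-2y$ are $\frac1{l+1}$ and $\frac3{(l+1)(l+3)}$. For the last formula, write $\zeta_c=-(\nu_c+\dots+\nu_{l-1})$.
\end{proof}

\subsection{Vanishing and non-vanishing}

\begin{thm}\label{threshold}
\emph{(a)} For all $q$ and $l$, the part of $\Theta^q_l$ of $u$-degree at most $3$ vanishes.

\emph{(b)} If $l\le5$, then $\Theta^q_l=0$ for all $q$.

\emph{(c)} Let $l\ge6$. Impose the relations $p_0=u_0=p_4=p_5=0$ and $u_i=0$ for $i\ge6$. Then
\[
\Theta_l^{l-1}=\varsigma_l\mu_l\,\frac{4l(2l-9)}{(l+1)(l+3)}\;u_1u_2\,p_1p_2\,u_4u_5\,p_6\cdots p_{l-1}.
\]
\end{thm}

\begin{proof}
For $l=1$ there is nothing to prove, since $\cC_1^0=0$. For $l=2$ we have $B\omega^2_2(e)=\omega^2_2(-e,e)-\omega^2_2(e,-e)=0$. Assume $l\ge3$.

(a) Only $q=l-1$ and $q=l-3$ can occur. Under $(\nu,u)\mapsto(-\nu,-u)$, the elements $S$ and $V_{-\zeta_i}$ are fixed, $S'$ and $L$ change sign, and $V_{1/2}$ and $V_{-1/2}$ are exchanged. By Proposition \ref{obstruction} and Lemma \ref{moments}, $\Theta_l^{l-1}$ has only terms of even $u$-degree. It has none of $u$-degree $0$. Its part of $u$-degree $2$ is
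\[
-\varsigma_l\mu_l\sum_cE\Bigl[2\zeta_c\sum_i\zeta_i+\zeta_c^2+c(l-c)\Bigr]\,u_c\,L(p_1\cdots p_{l-1}).
\]
By Lemma \ref{moments},
\[
E\Bigl[2\zeta_c\sum_i\zeta_i\Bigr]=-\frac{l\,c(l-c)}{l+1},\qquad E\bigl[\zeta_c^2+c(l-c)\bigr]=\frac{l\,c(l-c)}{l+1},
\]
so this part vanishes.

For $q=l-3$ only $u$-degree $3$ can occur, and there $b\Theta^{l-3}_l=-B\Theta_l^{l-1}=0$. By Lemma \ref{small}(b), this part of $\Theta^{l-3}_l$ is a $b$-coboundary. It is zero because $\cC^{l-4}_l$ vanishes in $u$-degree $3$.

(b) A term of $u$-degree at least $4$ requires $q\ge4$. So only the part of $u$-degree $4$ of $\Theta^4_5$ remains, and $\omega_5^3$ does not contribute to it. It is the sum of the five cyclic shifts of an element $u_1u_2u_3u_4\sum_jc_jp_j$. The cyclic shift fixes $u_1u_2u_3u_4$, and the five shifts of each $p_j$ add up to zero.

(c) By \eqref{SV}, the terms containing $S$ vanish, together with their images under $L$. Furthermore,
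\[
V_t=\prod_{i=1}^3\bigl(p_i+(\zeta_i+t)u_i\bigr)\cdot(\zeta_4+t)(\zeta_5+t)\,u_4u_5\,p_6\cdots p_{l-1}.
\]
In front of $u_4u_5p_6\cdots p_{l-1}$ we have $p_1+p_2+p_3=u_1+u_2+u_3=0$. Hence only the part $\sum_{i\le3}\zeta_iu_i\,p_1p_2$ of the first product survives multiplication by $S'$. We obtain
\[
S'V_t=-(\zeta_4+t)(\zeta_5+t)\,\Delta\;u_1u_2\,p_1p_2\,u_4u_5\,p_6\cdots p_{l-1},
\]
where
\[
\Delta=\det\bigl(1,\ \zeta_c,\ \zeta_c^2+c(l-c)\bigr)_{c=1,2,3}=\nu_1^2\nu_2+\nu_1\nu_2^2+(l-5)\nu_1-(l-3)\nu_2 .
\]
The required coefficient is therefore $\varsigma_l\mu_lE[(\zeta_4+\zeta_5)\Delta]$. Now $-(\zeta_4+\zeta_5)$ is a sum of $2l-9$ terms $\nu_i$ with $i\ge4$. By Lemma \ref{moments},
\[
E[(\zeta_4+\zeta_5)\Delta]=-(2l-9)\Bigl(\frac{2(3-l)}{(l+1)(l+3)}-\frac2{l+1}\Bigr)=\frac{4l(2l-9)}{(l+1)(l+3)} .\qedhere
\]
\end{proof}

\section{Transgression and proof of the main theorem}

\subsection{A representative of the character}
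The part of $\omega$ of $u$-degree $0$ is
\[
\varpi=\sum_{l\geq1,\ l\equiv n}2\varsigma_l\mu_l\,p_1\cdots p_l ,
\]
by Corollary \ref{omega}. In what follows $\tau^0$ is omitted when $n$ is odd.

\begin{prop}\label{reference}
The cochain $\tau^0+\langle\varpi\rangle$ is a cocycle representing $\Ch$. In particular $b\tau^0=0$.
\end{prop}

\begin{proof}
Put $\delta(x)=\frac d{dz}|D|^zx|D|^{-z}\big|_{z=0}$. If $\gamma x=\pm x\gamma$, then cyclicity of the trace and Proposition \ref{mero}(a) give
\begin{equation}\label{anomaly}
\Pf(Px)\mp\Pf(xP)=2\ncint\gamma P\,\delta(x).
\end{equation}
Also $\Pf(FPF)=(-1)^{n+1}\Pf(P)$.

For $a\in\cA$ we have $\delta(a)=\frac d{dz}\rho^0_z(a)|_{z=0}+\dot\sigma(a)$. So residues involving one $\delta(a_j)$ can be read off from Proposition \ref{model}. Since $X$ vanishes at $z=0$, the term $\dot\sigma(a_j)$ contributes nothing. The derivative in $z_j$ gives $p_j$ times the value of $\Pi$ at $z=0$, in which $\bd a_i$ contributes $J_{i-1}-J_i=p_i\sF$. For $q\equiv n$ it follows that
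\begin{equation}\label{top}
\ncint\gamma\,a_0\,\bd a_1\cdots\bd a_{q-1}\,\delta(a_q)F=\langle\varsigma_q\,p_1\cdots p_q\rangle(a_0,\dots,a_q).
\end{equation}
It also follows that the residues below that involve $\delta(\bd a_j)=\bd\,\delta(a_j)$ vanish, because they contain $p_jp_j$. So the factors $\bd a_j$ may be moved cyclically under $\Pf$, with the sign $(-1)^{n+1}$.

For $q\equiv n$ define
\begin{align*}
\vartheta^q(a_0,\dots,a_q)&=\Pf(a_0\,\bd a_1\cdots\bd a_q),\\
\eta^{q-1}(a_0,\dots,a_{q-1})&=\Pf(Fa_0\,\bd a_1\cdots\bd a_{q-1}).
\end{align*}
Since $F$ anticommutes with each $\bd a$ and $F\,\bd a_0=a_0-Fa_0F$,
\[
B\eta^{q+1}=(q+1)\Pf(F\,\bd a_0\cdots\bd a_q)=2(q+1)\vartheta^q .
\]
With $P=a_0\,\bd a_1\cdots\bd a_{q-1}$, equations \eqref{anomaly} and \eqref{top} give
\begin{align*}
b\eta^{q-1}&=(-1)^{q-1}\bigl(\Pf(FPa_q)-\Pf(Fa_qP)\bigr)\\
&=(-1)^q\Pf(\bd a_q\,P)+2\ncint\gamma P\delta(a_q)F=-\vartheta^q+\langle2\varsigma_q\,p_1\cdots p_q\rangle .
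\end{align*}
Take $r>n$ with $r\equiv n$. Since $2(q+1)\mu_{q+2}=\mu_q$, the terms $\vartheta^q$ with $q\geq1$ cancel, and
\[
\mu_r\vartheta^r+(b+B)\sum_{1\le q\le r,\ q\equiv n}\mu_q\eta^{q-1}=\tau^0+\langle\varpi\rangle .
\]
The first term on the left is the cocycle \eqref{char}. The last assertion follows because $\langle\varpi\rangle$ is a cocycle, by Lemma \ref{small}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Corollary \ref{omega}, $\tau=\tau^0+\langle\omega\rangle$. By Lemma \ref{small}(a) and Proposition \ref{reference},
\[
(b+B)\tau=\langle\Theta\rangle .
\]
The implication (2)$\Rightarrow$(1) is trivial.

\smallskip
(3)$\Rightarrow$(2). Only degrees $l\le n$ contribute to \eqref{bracket}. If $n\le5$, let $\omega'$ be the part of $\omega$ with $l\le n$. If $n\ge6$, let $\omega'$ be its part with $l\le n$ and $u$-degree at most $3$. In the second case any four of the forms $u_i=dw_{\psi_i}-dw_{\psi_{i-1}}$ have zero wedge product, because $\rk(G,g)\le3$. In both cases, then, $\langle\omega\rangle=\langle\omega'\rangle$, and $\omega'$ is a cocycle by Theorem \ref{threshold}(a) and (b).

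Fix $l$. The element $\omega'_l-\varpi_l$ is a $(b,B)$-cocycle with no term of $u$-degree $0$. By Lemma \ref{small}(b), we can remove its component in $\cC^l_l$ by subtracting a $(b+B)$-coboundary and a combination of the $L^j(p_1\cdots p_l)$ with $j\ge1$. The new top component is $b$-closed and has degree less than $l$, so it is $b$-exact. We can therefore remove the remaining components one at a time by $(b+B)$-coboundaries. By Lemma \ref{small}(a), $\langle\omega'-\varpi\rangle$ is a coboundary. Proposition \ref{reference} now shows that $\tau$ represents $\Ch$.

\smallskip
(1)$\Rightarrow$(3). Suppose that $n\ge6$ and that $dw_{\psi_1},\dots,dw_{\psi_4}$ are linearly independent at some point. Put $\psi_0=1$ and $\psi_i=1$ for $5\le i\le n-1$, and let $\phi_i=\psi_{i-1}^{-1}\psi_i$. Take $f_0=f_4=f_5=1$. These data satisfy the relations of Theorem \ref{threshold}(c), with $l=n$ and $\phi=1$. Only $l=n$ contributes to $\langle\Theta^{n-1}\rangle$, and the part of degree $0$ of $\Omega_1$ is $1$. Hence $(b\tau^{n-2}+B\tau^n)(a_0,\dots,a_{n-1})$ is a nonzero constant times
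\[
\int_M\tilde f_3\;d\tilde f_1\wedge d\tilde f_2\wedge d\tilde f_6\wedge\dots\wedge d\tilde f_{n-1}\wedge dw_{\psi_1}\wedge\dots\wedge dw_{\psi_4}.
\]
Choose the $n-4$ differentiated functions so that the $n$-form does not vanish at the given point. Take for $\tilde f_3$ a bump function supported near that point. The integral is then nonzero, so $\tau$ is not a cocycle. \qed

\subsection{Applications to the sphere}

\begin{cor}
Let $M=S^n$ with its standard conformal structure, $n\ge2$.
\begin{enumerate}
\item For the full M\"obius group $G=\operatorname{Spin}_0(n+1,1)$ and any metric in the conformal class, the Ansatz holds if and only if $n\le5$.
\item For the round metric and any subgroup $G$ of $\operatorname{Spin}_0(3,1)\subset\operatorname{Spin}_0(n+1,1)$, it holds for every $n$.
\item Let $g_o$ be the round metric and $h$ a nonconstant smooth real function. Let $\cA=C^\infty(S^n)\rtimes\operatorname{Spin}(n+1)$. Consider the conformal deformation
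\[
D=e^{h/2}D_oe^{h/2},\qquad \sigma(a)=e^hae^{-h}
\]
of the ordinary spectral triple defined by $D_o$ over $\cA$. The Ansatz holds for it if and only if $n\le5$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $\phi$ run over the M\"obius transformations with $\phi x=x$ and $d\phi_x=1$. Then $dw_\phi(x)$ does not depend on the metric and takes every value in $T_x^*S^n$. So the rank is $n$.

(2) For $S^n\subset\R^{n+1}$, each $e^{w_\phi}$ is an affine function of the first three coordinates. So the rank is at most $3$.

(3) This is the triple of the metric $e^{-2h}g_o$, with $w_\phi=h\circ\phi^{-1}-h$. At a point where $dh\ne0$, the stabilizer rotates $dh$, and the differences of these covectors span the cotangent space. So the rank is $n$.
\end{proof}

\begin{rem}
Let $O\subset S^n$ be open and invariant under a group $G$ of M\"obius transformations. Let $g$ be any metric on $O$ conformal to the round one. Given finitely many elements of $C_c^\infty(O)\rtimes G$, define $\tau$ on them by extending $g$ from a sufficiently large compact subset of $O$ to a metric in the conformal class of $S^n$.

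For $q\ge1$ the result does not depend on the extension, by Corollary \ref{omega}. The component $\tau^0$ does not depend on the metric at all. Indeed, its values for two Dirac operators $D$ and $D'$ differ by a multiple of the derivative at $z=0$ of $\ncint\gamma|D'|^z|D|^{-z}a$. Propositions \ref{mero}(b) and \ref{words} compute this residue, as in the proof of Proposition \ref{model}, and the corresponding $X$ is $O(z^2)$.

The proof of Theorem \ref{main} therefore applies to $(O,g)$, with $\Ch$ the restriction of the character of the sphere. For $O=\R^n$ with the flat metric and $G$ the group of similarities, the rank is $0$. This is the geometric case treated in \cite{M}.
\end{rem}

\end{document}
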